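\documentclass{article}
\usepackage[american]{babel}
\usepackage{amsfonts,amsmath,amssymb}

\def\R{\mathbb{R}}
\def\Ad{{\rm Ad}}
\def\hAd{\widehat{\rm Ad}}
\def\fk{{\mathfrak k}}
\def\hk{\hat{\mathfrak k}}
\def\fz{{\mathfrak z}}
\def\otop{\omega_{\rm top\,\,alg}}
\def\ogrp{\omega_{\rm grp}}
\def\pr{\noindent{\bf Proof.}\quad}
\def\fin{\hfill$\square$\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\begin{document}
\title{An identity of $3$-forms linking the Lie algebra and Lie groupoid
obstructions to lifting a principal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a principal $K$-bundle $P$ on a manifold $M$ and a central extension
$$1\to Z\to\hat K\to K\to 1$$
of possibly infinite dimensional Lie groups. Laurent-Gengoux and Wagemann
proved that Neeb's class $[\otop]$ is the de Rham image of the obstruction
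$[\ogrp]$ to lifting $P$ to $\hat K$. We prove their theorem by one short
computation, with no Deligne cohomology. For every connection on $P$, we write
down a lift of the curvature for which Neeb's $3$-form is equal to the Whitney
form of the obstruction cocycle.
\end{abstract}

\section*{Introduction}

The problem of lifting a principal $K$-bundle $P\to M$ to a central extension
$\hat K$ of $K$ by $Z$ gives rise to two crossed modules. One consists of Lie
groupoids, and its \v{C}ech class $[\ogrp]$ vanishes exactly when a lift exists
\cite{Mack}. The other, introduced by Neeb \cite{Neeb}, consists of topological
Lie algebras, and its class $[\otop]$ is represented by a $3$-form on $M$. The
main theorem of Laurent-Gengoux and Wagemann (\cite{LGW}, theorem 2) says that
the two classes agree in de Rham cohomology.

Their proof passes through a third class. They complete the obstruction cocycle
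by a cochain of $1$-forms and a cochain of $2$-forms, transfer this triple to
smooth Deligne cohomology by a quasi-isomorphism, and compare its images under
two maps of complexes of sheaves. The method comes from Brylinski \cite{Bryl},
and the most concise account of it that we know is in section 3 of Gomi's paper
\cite{Gomi}. Alekseev and Meinrenken \cite{AM} develop its analogue for
transitive Lie algebroids.

We show that no third class is needed, because the two sides can be made equal
as differential forms. If $h_{ijk}$ is the obstruction cocycle and $(\rho_i)$
is a partition of unity, then the curvature of any connection has an explicit
lift for which
$$\otop=\sum_{i,j,k}\log h_{ijk}\;d\rho_i\wedge d\rho_j\wedge d\rho_k .$$
The right hand side is the classical representative of the de Rham image of
$[\ogrp]$. The computation uses the gauge covariance of curvature, the Bianchi
identity and $\sum\rho_i=1$. The first two facts also enter the earlier proofs.
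We dispense with the two auxiliary cochains, with Brylinski's splitting of the
adjoint bundle, and with all hypercohomology. We do not even need Neeb's lemma
that $[\otop]$ is well defined, since it follows from the formula.

The tools are not new. Karoubi (\cite{Kar}, section 7) averages local
connection forms and their curvatures with a partition of unity in order to
construct the Chern character of a twisted vector bundle. We apply the same two
averages to Neeb's form, and add one correction term. The formula for the
\v{C}ech-de Rham isomorphism goes back to Weil \cite{Weil} and Whitney
\cite{Whit}.

Sections 1 and 2 recall the two classes, and section 3 contains the theorem and
its proof. For completeness, the formula of Weil and Whitney is checked, with
its sign, in the appendix.

\section{The class of the crossed module of Lie algebras}

We begin with the setting, which is that of \cite{LGW}, and with Neeb's form.

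The manifold $M$ is smooth, finite dimensional and second countable, and
$P\to M$ is a smooth principal $K$-bundle. The Lie groups in the central
extension $1\to Z\to\hat K\to K\to1$ are modeled on locally convex spaces and
have Lie algebras $\fz$, $\hk$, $\fk$. As usual, $\hat K\to K$ is required to
have smooth local sections, so that $\hk\to\fk$ has a continuous linear section.
As in \cite{LGW}, we take $Z=\fz/\Gamma$ with $\Gamma=\pi_1(Z)$ discrete, and
we write $\exp:\fz\to Z$ for the quotient map.

The adjoint action of $\hat K$ on $\hk$ factors through $K$. Putting
$\hAd(P)=(P\times\hk)/K$, we have an exact sequence of vector bundles
$$0\to M\times\fz\to\hAd(P)\to\Ad(P)\to0 .$$
Let $\hat{\mathfrak n}$ be the Lie algebra of sections of $\hAd(P)$. Neeb's
crossed module is
\begin{equation}\label{alg}
0\to C^\infty(M,\fz)\to\hat{\mathfrak n}\to\mathfrak{aut}(P)\to
{\mathcal V}(M)\to0,
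\end{equation}
where $\mathfrak{aut}(P)$ consists of the $K$-invariant vector fields on $P$
and ${\mathcal V}(M)$ of the vector fields on $M$.

\begin{defi}
Let $\theta$ be a connection on $P$, and let $d_S$ be the covariant exterior
derivative which it induces on $\hAd(P)$-valued forms. Let $\Omega$ be an
$\hAd(P)$-valued $2$-form on $M$ lifting the curvature $R_\theta$. Neeb's form
is
$$\otop=d_S\Omega .$$
\end{defi}

This form is $\fz$-valued and closed, and its class does not depend on $\theta$
or $\Omega$ (\cite{Neeb}, section VI). We will recover these facts in section 3.

Let us recall the usual rules for computing in a trivialization. For a
$\hk$-valued $1$-form $A$ and a smooth $\hat K$-valued map $g$ on an open subset
of $M$, put
$$A\cdot g=\Ad_{g^{-1}}A+g^{-1}dg,\qquad F(A)=dA+\tfrac12[A,A].$$
The first formula defines a right action by pointwise affine maps. Gauge
covariance and the Bianchi identity read
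\begin{equation}\label{gauge}
F(A\cdot g)=\Ad_{g^{-1}}F(A),\qquad dF(A)+[A,F(A)]=0 .
\end{equation}
These rules rest only on the product rule, the Maurer-Cartan equation and the
Jacobi identity, so they hold for all locally convex Lie groups (cf.\
\cite{Neeb2}, section II.4). For a function $f$ and a $1$-form $a$ with values
in $\fz$, centrality gives
\begin{equation}\label{central}
A\cdot\exp f=A+df,\qquad F(A+a)=F(A)+da .
\end{equation}
In the trivialization given by a local section $s$ of $P$, one has
$d_S=d+[A,\,\cdot\,]$, where $A$ is any $\hk$-valued lift of $s^*\theta$. In
particular $d_S=d$ on $\fz$-valued forms.

\section{The class of the crossed module of Lie groupoids}

We now turn to the \v{C}ech class and to its image in de Rham cohomology.

Fix a locally finite good covering $(U_i)$ of $M$ and sections $s_i$ of $P$
over $U_i$, with $s_j=s_ig_{ij}$ on $U_{ij}=U_i\cap U_j$. Since the nonempty
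intersections are contractible, we can choose smooth lifts
$\hat g_{ij}:U_{ij}\to\hat K$ with $\hat g_{ji}=\hat g_{ij}^{-1}$, and smooth
maps $f_{ijk}:U_{ijk}\to\fz$ with
$$h_{ijk}:=\hat g_{ij}\hat g_{jk}\hat g_{ki}=\exp f_{ijk}.$$
As $h_{ijk}$ is central, this relation can also be written
\begin{equation}\label{defect}
\hat g_{ki}\hat g_{ij}=\hat g_{kj}\exp f_{ijk}.
\end{equation}

\begin{defi}
Let $P_K(\hat K)$ be the group bundle associated to the conjugation action of
$K$ on $\hat K$. The class $[\ogrp]$ of the crossed module of Lie groupoids
\begin{equation}\label{grp}
1\to M\times Z\to P_K(\hat K)\to(P\times P)/K\to M\times M\to1
\end{equation}
is the class of $(h_{ijk})$ in $H^2(M,\underline Z)$. It is identified, by the
connecting isomorphism, with the class in $H^3(M,\Gamma)$ of
$$n_{ijkl}=f_{jkl}-f_{ikl}+f_{ijl}-f_{ijk}.$$
Its de Rham image is obtained from the inclusion $\Gamma\subset\fz$ and the
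\v{C}ech-de Rham isomorphism.
\end{defi}

Fix a smooth partition of unity $(\rho_i)$ with ${\rm supp}\,\rho_i\subset U_i$,
so that
\begin{equation}\label{unity}
\sum_i\rho_i=1,\qquad\sum_id\rho_i=0 .
\end{equation}
All sums below are locally finite, and their indices run independently. A term
containing $\rho_i$ or $d\rho_i$ is extended by zero outside $U_i$.

The \v{C}ech-de Rham isomorphism sends the class of a $3$-cocycle $n$ with
constant coefficients to the class of its {\it Whitney form}, the closed form
$$W(n)=\sum_{i,j,k,l}n_{ijkl}\,\rho_i\,d\rho_j\wedge d\rho_k\wedge d\rho_l$$
(see \cite{BT}, \S9, or the appendix). For our $n$, each of the terms $f_{ikl}$,
$f_{ijl}$, $f_{ijk}$ omits the index of one factor $d\rho$, and so contributes
zero by (\ref{unity}). Thus the de Rham image of $[\ogrp]$ is represented by
\begin{equation}\label{whitney}
W(n)=\sum_{i,j,k}f_{ijk}\,d\rho_i\wedge d\rho_j\wedge d\rho_k .
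\end{equation}

\section{Equality of the two classes}

The second assertion below is theorem 2 of \cite{LGW}.

\begin{theo}
For every connection $\theta$ on $P$, the curvature $R_\theta$ has an
$\hAd(P)$-valued lift $\Omega$ such that
$$d_S\Omega=W(n).$$
Consequently, the class $[\otop]$ of the crossed module (\ref{alg}) is the
de Rham image of the class $[\ogrp]$ of the crossed module (\ref{grp}).
\end{theo}

\pr
Choose $\hk$-valued lifts $\hat\theta_k$ of the forms $s_k^*\theta$. Each
$\hat\theta_k\cdot\hat g_{ki}$ lifts $s_i^*\theta$ on $U_{ki}$, so the average
$$A_i=\sum_k\rho_k\;(\hat\theta_k\cdot\hat g_{ki})$$
lifts $s_i^*\theta$ on $U_i$. Let $F_i$ be the $\hAd(P)$-valued $2$-form on
$U_i$ which is given by $F(A_i)$ in the trivialization $s_i$. It lifts
$R_\theta$, and the Bianchi identity says that $d_SF_i=0$.

Affine maps commute with averages. Hence, by (\ref{defect}) and
(\ref{central}), we have on $U_{ij}$
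$$A_i\cdot\hat g_{ij}
=\sum_k\rho_k\;\bigl(\hat\theta_k\cdot(\hat g_{kj}\exp f_{ijk})\bigr)
=A_j+\sum_k\rho_k\,df_{ijk}.$$
Apply $F$ to both sides. By (\ref{gauge}), the left hand side becomes the
expression of $F_i$ in the trivialization $s_j$, and (\ref{central}) gives
$$F_i=F_j+\sum_kd\rho_k\wedge df_{ijk}.$$
Multiply by $\rho_i\,d\rho_j$ and sum over $i$ and $j$. By (\ref{unity}), the
result is
\begin{equation}\label{key}
0=\sum_jd\rho_j\wedge F_j
+\sum_{i,j,k}\rho_i\,d\rho_j\wedge d\rho_k\wedge df_{ijk}.
\end{equation}

Now put
$$\Omega=\sum_j\rho_jF_j+\sum_{i,j,k}f_{ijk}\,\rho_i\,d\rho_j\wedge d\rho_k .$$
The first sum is an average of lifts of $R_\theta$ and the second is
$\fz$-valued, so $\Omega$ lifts $R_\theta$. Since $d_SF_j=0$, the Leibniz rule
gives
$$d_S\Omega=\sum_jd\rho_j\wedge F_j
+\sum_{i,j,k}\rho_i\,d\rho_j\wedge d\rho_k\wedge df_{ijk}
+\sum_{i,j,k}f_{ijk}\,d\rho_i\wedge d\rho_j\wedge d\rho_k .$$
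The first two sums cancel by (\ref{key}), and the third is $W(n)$ by
(\ref{whitney}).

Any other lift of $R_\theta$ is $\Omega+b$ for a $\fz$-valued $2$-form $b$, and
$d_S(\Omega+b)=W(n)+db$. So for every connection and every lift, Neeb's form is
$\fz$-valued, closed and cohomologous to $W(n)$.
\fin

\begin{rem}
In \cite{LGW}, the de Rham cohomology of $M$ is assumed finite dimensional, and
the classes are written in $H^3_{\rm dR}(M)\otimes\fz$. The identity
$d_S\Omega=W(n)$ does not use this assumption. Nor does it use an exponential
function or parallel transport for $K$ or $\hat K$.
\end{rem}

\begin{rem}
The group $Z$ may also be disconnected, with identity component
$Z_0=\fz/\Gamma$. Then $Z\cong Z_0\times\pi_0(Z)$, because $Z_0$ is open and
divisible. Take for $f_{ijk}$ a logarithm of the $Z_0$-component of $h_{ijk}$.
One still has $A\cdot h_{ijk}=A+df_{ijk}$, so the same proof identifies
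$[\otop]$ with the de Rham image of the $Z_0$-component of $[\ogrp]$.
\end{rem}

\begin{appendix}

\section{Whitney forms}

We check here the classical formula quoted in section 2. It concerns only the
covering $(U_i)$ and involves no bundle.

Let $\delta$ be the \v{C}ech differential, and let $n$ be a $3$-cocycle with
constant coefficients in $\R$ or $\fz$. The \v{C}ech-de Rham isomorphism is
defined by choosing cochains of forms $x$, $y$, $z$ with
$$\delta x=n,\qquad\delta y=dx,\qquad\delta z=dy,$$
and sending $[n]$ to the class of the closed form $\eta$ with
$\eta|_{U_i}=dz_i$. This is the sign convention of \cite{BT}, since
$n-\eta=D(x-y-z)$ for the total differential $D=\delta+(-1)^pd$ on
$p$-cochains. One may take
$$x_{ijk}=-\sum_mn_{ijkm}\,\rho_m,\qquad
y_{ij}=-\sum_{l,m}n_{ijlm}\,\rho_l\,d\rho_m,$$
$$z_i=\sum_{k,l,m}n_{iklm}\,\rho_k\,d\rho_l\wedge d\rho_m .$$
Indeed, multiply the cocycle relation
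$$n_{jklm}-n_{iklm}+n_{ijlm}-n_{ijkm}+n_{ijkl}=0$$
in turn by $\rho_m$, by $\rho_l\,d\rho_m$ and by
$\rho_k\,d\rho_l\wedge d\rho_m$, and sum over the indices of the multiplier. By
(\ref{unity}), one gets the three required equations. Finally,
$\eta=\sum_i\rho_i\,dz_i=W(n)$.

\end{appendix}

\begin{thebibliography}{99}

\bibitem{AM} A. Alekseev, E. Meinrenken, {\it The Atiyah algebroid of the path
fibration over a Lie group}, Lett. Math. Phys. {\bf 90} (2009), 23--58;
arXiv:0810.4402.

\bibitem{BT} R. Bott, L. W. Tu, {\it Differential Forms in Algebraic Topology},
Graduate Texts in Mathematics 82, Springer, 1982.

\bibitem{Bryl} J.-L. Brylinski, {\it Loop Spaces, Characteristic Classes and
Geometric Quantization}, Progress in Mathematics 107, Birkh\"auser, 1993.

\bibitem{Gomi} K. Gomi, {\it Connections and curvings on lifting bundle gerbes},
J. London Math. Soc. (2) {\bf 67} (2003), 510--526; arXiv:math/0107175.

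\bibitem{Kar} M. Karoubi, {\it Twisted bundles and twisted $K$-theory},
arXiv:1012.2512.

\bibitem{LGW} C. Laurent-Gengoux, F. Wagemann, {\it Obstruction classes of
crossed modules of Lie algebroids and Lie groupoids linked to existence of
principal bundles}, Ann. Global Anal. Geom. {\bf 34} (2008), 21--37;
arXiv:math/0611226.

\bibitem{Mack} K. Mackenzie, {\it Classification of principal bundles and Lie
groupoids with prescribed gauge group bundle}, J. Pure Appl. Algebra {\bf 58}
(1989), 181--208.

\bibitem{Neeb} K.-H. Neeb, {\it Non-abelian extensions of topological Lie
algebras}, Comm. Algebra {\bf 34} (2006), 991--1041; arXiv:math/0411256.

\bibitem{Neeb2} K.-H. Neeb, {\it Towards a Lie theory of locally convex groups},
Japan. J. Math. {\bf 1} (2006), 291--468.

\bibitem{Weil} A. Weil, {\it Sur les th\'eor\`emes de de Rham}, Comment. Math.
Helv. {\bf 26} (1952), 119--145.

\bibitem{Whit} H. Whitney, {\it Geometric Integration Theory}, Princeton
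University Press, 1957.

\end{thebibliography}

\end{document}
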